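\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Round}{\textnormal{\textsc{Round}}}

\title{A $13/6$-Approximation for Weighted\\ Unit Interval Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weighted unit interval vertex deletion, one removes vertices of least total weight from a graph so that the rest is an intersection graph of unit intervals. We approximate this problem within $13/6$ in deterministic polynomial time, where the best previous factor was $6$, even for unit weights. On claw-free graphs we obtain the factor $2+\eta$ for every fixed $\eta>0$. Under the Unique Games Conjecture, every constant factor below $2$ is NP-hard in both settings.
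\end{abstract}

\section{Introduction}

A graph is a \emph{unit interval graph} if its vertices can be placed on a line so that two of them are adjacent exactly when their distance is at most $1$. These graphs are also called proper interval graphs or indifference graphs. In \emph{Weighted Unit Interval Vertex Deletion} we are given a graph $G=(V,E)$ on $n$ vertices with nonnegative weights $w$. A set $A\subseteq V$ is \emph{feasible} if $G-A$ is a unit interval graph, and we seek a feasible set of minimum weight. The problem models the removal of outliers from data that should have a linear order~\cite{bevern}.

Van 't Hof and Villanger~\cite{hof} gave a $6$-approximation for unit weights, and Cao~\cite{cao} obtained the same factor with a faster algorithm. To our knowledge no smaller factor was known. Both algorithms delete small forbidden subgraphs in their entirety and solve the remaining instance exactly. Two of these subgraphs have six vertices, which accounts for the factor. To come close to $2$, an algorithm must work on graphs that still contain forbidden subgraphs of every kind. We show that it suffices to exclude three larger configurations, each of which can be paid for at a ratio close to $2$. The remaining graph has polynomially many regions on which the problem can be solved almost exactly, and these local solutions can be combined at a small loss.

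\subsection{Results}

Let $\OPT(G,w)$ be the minimum of $w(A)=\sum_{v\in A}w(v)$ over all feasible sets $A$.

\begin{theorem}[Main result]\label{thm:main}
Given a graph $G$ with nonnegative rational vertex weights $w$, one can compute in deterministic polynomial time a set $A$ such that $G-A$ is a unit interval graph and
\[
 w(A)\le\frac{13}{6}\,\OPT(G,w).
\]
\end{theorem}

For graphs with no induced claw $K_{1,3}$, we determine the approximation threshold.

\begin{theorem}[Claw-free graphs]\label{thm:clawfree}
For every fixed $\eta>0$, the problem has a deterministic polynomial time $(2+\eta)$-approximation on claw-free graphs. Conversely, a constant factor below $2$ on claw-free graphs with unit weights would give a constant factor below $2$ for Vertex Cover.
\end{theorem}

Such a factor for Vertex Cover is NP-hard under the Unique Games Conjecture~\cite{khot}, and a recent preprint~\cite{openai} reports NP-hardness without the conjecture. For general graphs the threshold therefore lies between $2$ and $13/6$. We do not close this remaining gap. The exponents of our running times come from Ramsey's theorem and are very large.

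\subsection{Approach}

We round a fractional deletion vector $x$. Fix $c>2$ and delete all vertices with $x_v\ge1/c$. Local inequalities ensure that the residual graph has no large induced star, no large clique whose vertices have private neighbors, and no large clique whose vertices have private non-neighbors. Consequently, sets of bounded independence number have only polynomially many distinct neighborhoods (Section~\ref{sec:local}).

This gives an exact dynamic program on balls of bounded radius. A component of a solution may be much longer than such a ball, and we cannot afford to cut it where $x$ is very small. However, a long induced path of small $x$-values dominates every vertex near its middle, so the residual graph cannot branch there. This lets us enumerate and solve long regions as well (Section~\ref{sec:regions}).

The algorithm repeatedly solves a region and deletes its boundary, provided the cost is at most about $c$ times the fractional cost of the vertices removed. If no region qualifies, we derive a valid inequality that $x$ violates and pass it to the ellipsoid method (Section~\ref{sec:algorithm}). The loss in the derivation is the number of components of a solution that one deleted vertex can touch. In a claw-free graph this number is at most $2$. In general, a vertex with many independent neighbors forces large $x$-values among them. Randomly discarding such neighbors makes the argument work for $c=2.16$.

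\subsection{Related work}

Besides the approximations in~\cite{hof,cao}, the problem has fixed-parameter algorithms~\cite{bevern,hof,cao} and polynomial kernels~\cite{fomin,ke}. The closest methods come from Cluster Vertex Deletion. There, Fiorini et al.~\cite{fiorini} used cliques with distinguishing vertices as local certificates. Aprile et al.~\cite{aprile} reached the factor $2$, and in their polyhedral analysis they excluded large induced stars by deleting vertices of large fractional value. Guruswami and Lee~\cite{guruswami} used a similar step to bound degrees.

Several general tools are also borrowed. Round-or-cut goes back to Carr et al.~\cite{carr}, and the shifting of breadth-first layers to Baker~\cite{baker}. Lemma~\ref{lem:compress} is a variant of arguments of Balas and Yu~\cite{balas} and Belmonte and Vatshelle~\cite{belmonte}. The ordering in Lemma~\ref{lem:exact} is a letter graph representation~\cite{petkovsek}; see Lozin~\cite{lozin} for this structure of unit interval graphs. Keeping a set and deleting its neighborhood extends the greedy rule for weighted independent sets~\cite{sakai}.

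\section{Obstructions and local inequalities}\label{sec:local}

\subsection{Notation and input model}

Weights are given in binary. After deleting vertices of weight zero and scaling, we assume they are positive integers. For a vertex set $X$, let $N^j[X]$ be the set of vertices at distance at most $j$ from $X$, and let $N[X]=N^1[X]$. We write $N(v)=N[v]\setminus\{v\}$, and $\alpha(X)$ for the largest size of an independent subset of $X$. Sets $X,Y$ are \emph{separated} if $N[X]\cap Y=\varnothing$; this relation is symmetric. We identify a path with its vertex set and write $x(X)=\sum_{v\in X}x_v$.

A set $S$ is \emph{unit} if it induces a unit interval graph. A \emph{model} of $S$ is a map $\phi:S\to\mathbb R$ such that distinct $u,v\in S$ are adjacent if and only if $|\phi(u)-\phi(v)|\le1$. By shrinking and perturbing a model slightly, we can make all fractional parts distinct. Subsets of unit sets are unit, and so are unions of pairwise separated unit sets. The two path neighbors of an inner vertex of an induced path lie on opposite sides of it. Hence an induced path $p_0p_1\cdots$ is monotone in every model, and
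\begin{equation}\label{eq:path}
 |\phi(p_{i+2})-\phi(p_i)|>1.
\end{equation}

A \emph{hole} is an induced cycle of length at least four. The \emph{net} is a triangle with a pendant vertex at each corner, and the \emph{tent} is its complement.

\begin{theorem}[Roberts~\cite{roberts}, Wegner~\cite{wegner}]\label{thm:forbidden}
A graph is a unit interval graph if and only if it has no induced claw, net, tent, or hole.
\end{theorem}

Fix rational constants $c\in(2,3]$ and $\eps\in(0,1/2]$, and put
\[
 m=\Big\lceil\frac{2c}{c-2}\Big\rceil,\qquad
 \delta=\frac{c-2}{50c},\qquad
 M=\Big\lceil\frac1{\eps\delta}\Big\rceil .
\]
A quantity is \emph{bounded} if it is at most a constant computable from $c$ and $\eps$. Let $\PP\subseteq[0,1]^V$ be the convex hull of the incidence vectors of feasible sets.

\subsection{Three families of inequalities}

\begin{definition}
A \emph{paired clique} consists of $2m$ distinct vertices $u_1,\dots,u_m,p_1,\dots,p_m$ such that the $u_i$ form a clique and either
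\[
 u_ip_j\in E\iff i=j\quad\text{for all }i,j,
 \qquad\text{or}\qquad
 u_ip_j\in E\iff i\ne j\quad\text{for all }i,j.
\]
Edges among the $p_j$ are arbitrary. A vector $x\in[0,1]^V$ is \emph{admissible} if
\begin{align}
 (|I|-2)x_v+x(I)&\ge|I|-2
   &&\text{for independent }I\subseteq N(v),\ 3\le|I|\le m,\label{eq:star}\\
 x(F)&\ge m-2&&\text{for paired cliques }F,\label{eq:paired}\\
 x(F)&\ge1&&\text{for non-unit sets }F\text{ with }|F|\le50.\label{eq:small}
\end{align}
\end{definition}

Each inequality involves a bounded number of vertices, so admissibility can be tested in polynomial time.

\begin{lemma}[Validity]\label{lem:valid}
Every point of $\PP$ is admissible.
\end{lemma}
\begin{proof}
It suffices to consider the incidence vector of a feasible set. Inequality~\eqref{eq:small} is immediate. A retained vertex has at most two independent retained neighbors, which gives~\eqref{eq:star}.

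For~\eqref{eq:paired}, suppose that three pairs $\{u_i,p_i\}$, $\{u_j,p_j\}$, $\{u_k,p_k\}$ are retained. Name them so that $\phi(u_i)\le\phi(u_j)\le\phi(u_k)\le\phi(u_i)+1$ in a model. If $p_j$ is adjacent to $u_j$, then it is adjacent to $u_i$ or $u_k$. If it is adjacent to both $u_i$ and $u_k$, then it is adjacent to $u_j$. This rules out both patterns, so at least $m-2$ pairs are hit.
\end{proof}

\subsection{Residual graphs}

Given an admissible $x$, a \emph{residual graph} is an induced subgraph $H$ of $G$ in which every vertex has $x_v<1/c$. Whenever a residual graph is under discussion, vertex sets and neighborhoods are taken in it. A vertex is \emph{light} if $x_v\le\delta$ and \emph{heavy} otherwise. These terms refer to $x$, not to the weights. We fix $x$ and $H$ until the end of Section~\ref{sec:regions}.

Since $2m/c\le m-2$, inequalities~\eqref{eq:star} and~\eqref{eq:paired} show that $H$ contains neither an induced $K_{1,m}$ nor a paired clique.

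\begin{lemma}[Few neighborhoods]\label{lem:compress}
If $\alpha(X)$ is bounded, there are subsets $X',X''\subseteq X$ of bounded size with
\[
 N[X']=N[X],\qquad \bigcap_{v\in X''}N[v]=\bigcap_{v\in X}N[v].
\]
Moreover, $\alpha(N^j[X])$ is bounded for every bounded $j$.
\end{lemma}
\begin{proof}
Choose $X'$ and $X''$ inclusion-minimal subject to these equalities. By Ramsey's theorem, it suffices to show that neither contains a clique $K$ of size $m$.

If $K\subseteq X'$, minimality gives, for each $u\in K$, a vertex $p_u\in N[u]\setminus N[K\setminus\{u\}]$. If $K\subseteq X''$, it gives a vertex $p_u\notin N[u]$ that lies in $N[u']$ for all $u'\in K\setminus\{u\}$. In either case the $p_u$ are distinct and outside $K$. They form a paired clique with $K$, a contradiction.

Each closed neighborhood has independence number below $m$, so $\alpha(N[X])\le m|X'|$. Iterating proves the last assertion.
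\end{proof}

\begin{lemma}[Light paths]\label{lem:light}
If $P=p_{-2t}\cdots p_{2t}$ is an induced path of light vertices, then $N^{t+1}[p_0]\subseteq N[P]$.
\end{lemma}
\begin{proof}
First let $t=1$. Take $v\in N^2[p_0]$ and $u\in N[p_0]\cap N[v]$. The set $F=P\cup\{u,v\}$ has $x(F)\le5\delta+2/c<1$, so by~\eqref{eq:small} it has a model $\phi$. The union of the five intervals $[\phi(p_i)-1,\phi(p_i)+1]$ is an interval. By~\eqref{eq:path} it contains $[\phi(p_0)-2,\phi(p_0)+2]$, and hence $\phi(v)$. Thus $v\in N[P]$.

For general $t$, apply this case to five consecutive vertices at a time. Induction on $j$ gives $N^{j+1}[p_0]\subseteq N[\{p_i:|i|\le2j\}]$ for $0\le j\le t$.
\end{proof}

\section{Solvable regions of a residual graph}\label{sec:regions}

\subsection{Sets of bounded independence number}

\begin{lemma}[Exact solution]\label{lem:exact}
Let $Z\subseteq V(H)$ have $\alpha(Z)\le a$, where $a$ is bounded. For any nonnegative weights, a maximum weight unit subset of $Z$ can be found in polynomial time.
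\end{lemma}
\begin{proof}
Let $Y$ be an optimal subset. Call two vertices of $Y$ \emph{twins} if they have the same closed neighborhood in $H[Y]$. Choose a model $\phi$ of $Y$ in which twins have equal positions and non-twins have distinct fractional parts. Give $v\in Y$ the label $\lfloor\phi(v)\rfloor$, and let $Y_i$ be the set with label $i$. Each $Y_i$ is a clique, and $Y_i,Y_j$ are separated when $|i-j|\ge2$. So at most $2a$ labels occur. After closing long gaps by integer translations, all labels lie in $\{1,\dots,4a\}$.

\emph{Guessing the labels.} We find $T\subseteq Y$ with $|T|\le4a$ such that $N[v]\cap T$ determines the label of $v\in Y$. First put one vertex of each nonempty $Y_i$ in $T$. This distinguishes labels that differ by at least two.

Next, suppose $Y_i$ and $Y_{i+1}$ are nonempty. Let $u$ be rightmost in $Y_i$ and $u'$ leftmost in $Y_{i+1}$. They are not twins, so some $z\in Y$ lies in exactly one of $N[u]$ and $N[u']$. If $z\in N[u]$, then
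\[
 \phi(u)-1\le\phi(z)<\phi(u')-1<i+1,
\]
so $N[z]$ contains $Y_i$ and misses $Y_{i+1}$. Symmetrically, if $z\in N[u']$, then $N[z]$ contains $Y_{i+1}$ and misses $Y_i$. Add $z$ to $T$.

We try every $T\subseteq Z$ of size at most $4a$ and every map from subsets of $T$ to labels. This yields polynomially many labelings $\lambda:Z\to\{1,\dots,4a\}$, one of which extends the labeling of $Y$.

\emph{Legal sequences.} Fix $\lambda$ and a strict total order $\prec$ on $Z$. A sequence $v_1,\dots,v_s$ in $Z$ is \emph{legal} if, for all $p<q$,
\begin{enumerate}[label=(\alph*)]
\item $v_q\in N[v_p]$ if and only if $\lambda(v_p)-\lambda(v_q)\in\{0,1\}$;
\item if $\lambda(v_p)=\lambda(v_q)=i$ and no term between them has label $i\pm1$, then $v_p\prec v_q$.
\end{enumerate}
A legal sequence has no repetition. Indeed, if $v_p=v_q$, then (b) gives a term $v_e$ between them whose label differs from theirs by one. Condition (a) then contradicts itself on the pairs $(p,e)$ and $(e,q)$. The terms of a legal sequence form a unit set, with model $v_p\mapsto\lambda(v_p)+p/(s+1)$.

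Conversely, for the correct $\lambda$, sort $Y$ by increasing fractional part and break ties by $\prec$. Then (a) holds. By (a), two terms as in (b) are twins. They are therefore tied, and (b) holds too.

\emph{Dynamic program.} Let $X_i$ be the set of terms with label $i$ in a legal sequence. The \emph{state} of the sequence records, for each $i$, the sets $N[X_i]$ and $\bigcap_{v\in X_i}N[v]$. It also records the last term with label $i$, if there is one and no term with label $i\pm1$ follows it. The state determines which vertices can be appended and the state that each produces. By Lemma~\ref{lem:compress} there are polynomially many states. A best legal sequence is thus a maximum weight walk of at most $n$ steps from the initial state in a digraph of polynomial size. We compute one for each $\lambda$ and return the best.
\end{proof}

\subsection{Narrow sets}

A set $Z$ is \emph{narrow} if $H[Z]$ is connected and has a vertex $s$ with the following property: any two vertices equally far from $s$ are at distance at most $8$. Distances in this definition are measured in $H[Z]$. Narrowness can be tested, and $s$ found, by breadth-first search.

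\begin{lemma}[Almost exact solution]\label{lem:narrow}
Given a narrow set $Z$ and nonnegative weights $w'$, one can find in polynomial time a unit set $Y\subseteq Z$ such that every unit set $S\subseteq Z$ satisfies
\[
 w'(Y)\ge w'(S)-\eps\sum_{v\in Z}w'(v)x_v .
\]
\end{lemma}
\begin{proof}
Let $L_0,L_1,\dots$ be the breadth-first layers of $H[Z]$ from $s$. Each lies in a ball of radius $8$, so its independence number is bounded by Lemma~\ref{lem:compress}. For an offset $j\in\{0,\dots,91M-1\}$, call $L_i$ a \emph{seam} if $i\equiv j\pmod{91M}$. Group consecutive layers into blocks, starting a new block at every seam. Discard all heavy vertices within $45$ layers of a seam. Solve what remains of each block by Lemma~\ref{lem:exact}, and let $Y$ be the union of the solutions.

The weight of $Y$ is at least $w'(S)$ minus the discarded weight. A heavy vertex $v$ is discarded for at most a fraction $1/M\le\eps x_v$ of the offsets. Hence the offset with least discarded weight gives the stated bound.

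It remains to prove that $Y$ is unit. Otherwise it contains an obstruction $F$ from Theorem~\ref{thm:forbidden}. Since $F$ is connected and lies in no single block, it has a vertex $f_0$ in a seam $L_i$. All vertices of $F$ within distance $45$ of $f_0$ in $H[F]$ are light. If $|F|\le50$, these are all the vertices of $F$, and $x(F)\le50\delta<1$ contradicts~\eqref{eq:small}. So $F$ is a hole of length more than $50$. Index its vertices $f_k$ cyclically. Narrowness and Lemma~\ref{lem:light} with $t=7$ give:
\begin{equation}\label{eq:samelayer}
 \text{if }|k|\le31,\text{ then $F$ meets the layer of $f_k$ only within }\{f_{k-15},\dots,f_{k+15}\}.
\end{equation}

In particular, the path $F\setminus\{f_{-15},\dots,f_{15}\}$ avoids $L_i$. It lies entirely in later layers or entirely in earlier layers. The two cases are symmetric, so assume the first. The earliest layer met by $F$ then contains some $f_k$ with $|k|\le15$. After reversing the indexing if necessary, the layer of $f_{k-16}$ is no later than that of $f_{k+16}$. The path $f_k\cdots f_{k+16}$ therefore meets the layer of $f_{k-16}$. Every vertex of this path is at distance at least $16$ from $f_{k-16}$ along the hole, contradicting~\eqref{eq:samelayer}.
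\end{proof}

\subsection{A polynomial family of regions}

\begin{definition}
A nonempty set $S\subseteq V(H)$ is a \emph{piece} if there is an induced path $Q$, called its \emph{spine}, such that $S\cup Q$ is unit, $S\subseteq N[Q]$, every light vertex of $Q$ lies in $S$, and $Q$ has at most $M$ heavy vertices.
\end{definition}

A piece may be disconnected, and its spine may be arbitrarily long. Removing heavy vertices from a piece leaves a piece or the empty set. We first show that unit sets break into pieces cheaply.

\begin{lemma}[Cutting into pieces]\label{lem:pieces}
For every unit set $R\subseteq V(H)$ there is a random set $C\subseteq R$ such that $\Pr[v\in C]\le\eps x_v$ for all $v$, and every component of $H[R\setminus C]$ is a piece.
\end{lemma}
\begin{proof}
We may assume that $H[R]$ is connected. Fix an injective model with leftmost vertex $s$. Let $d(v)$ be the least number of heavy vertices on an $s$--$v$ path in $H[R]$, ends included. Put $J_v=[d(v)-1,d(v)]$ for heavy $v$ and $J_v=\{d(v)\}$ for light $v$. If $u,v$ are adjacent, then $\min J_v\le d(u)$ and $\min J_u\le d(v)$, so $J_u$ meets $J_v$.

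Choose $j\in\{0,\dots,M-1\}$ uniformly. Let $C$ consist of the vertices $v$ for which $J_v$ meets $j+\frac12+M\mathbb Z$. A light vertex is never in $C$, and a heavy vertex $v$ is in $C$ with probability $1/M\le\eps x_v$.

Let $S$ be a component of $H[R\setminus C]$, with leftmost vertex $l$ and rightmost vertex $e$. The union of the $J_v$ over $v\in S$ is an interval, so it lies in $[a,a+M-1]$ for some integer $a$. Take an induced $s$--$e$ path attaining $d(e)$. It is increasing in the model. Let $Q$ be its final segment formed by the vertices at position at least $\phi(l)$.

The first vertex $z$ of $Q$ is equal or adjacent to $l$. Hence $Q$ dominates $S$, and $d(z)\ge a$. The number of heavy vertices of $Q$ is at most $1+d(e)-d(z)\le M$. A light vertex of $Q$ is outside $C$ and lies between $l$ and $e$. It is equal or adjacent to a vertex of the component $S$, and so belongs to $S$. Finally, $S\cup Q\subseteq R$ is unit.
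\end{proof}

\begin{theorem}[Regions]\label{thm:regions}
One can compute in polynomial time a family of pairs $(W,B)$ of vertex sets, called \emph{regions}, each with $W\ne\varnothing$ and $W\cup B$ narrow, such that every piece $S$ satisfies
\[
 S\subseteq W\qquad\text{and}\qquad N[W]=N[S]
\]
for some region $(W,B)$.
\end{theorem}
\begin{proof}
For a set $X$, put $\cl(X)=\{v:N[v]\subseteq N[X]\}$. Let $S$ be a piece with spine $Q=q_0\cdots q_t$. Call an index $i$ \emph{deep} if $q_{i-4},\dots,q_{i+4}$ exist and are light. Put $S_i=S\cap N[q_i]$ and
\[
 W_i=\begin{cases}
 N[q_i]&\text{if $i$ is deep},\\
 N[q_i]\cap\cl(S_i)&\text{otherwise}.
 \end{cases}
\]
Let $W=\bigcup_iW_i$, and let $B$ be the set of heavy vertices of $Q$.

We have $S_i\subseteq W_i$ for all $i$, so $S\subseteq W$. We also have $N[W_i]\subseteq N[S]$. For deep $i$ this follows from Lemma~\ref{lem:light}, because $q_{i-2},\dots,q_{i+2}\in S$. For the other indices it follows from the definition of $\cl$. Thus $N[W]=N[S]$.

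\emph{Narrowness.} Put $W_i^+=W_i\cup\{q_i\}$, so that $W\cup B=\bigcup_iW_i^+$. We claim that $W_i^+$ and $W_j^+$ are separated whenever $|i-j|\ge6$. Suppose first that one index, say $i$, is deep. If the sets were not separated, Lemma~\ref{lem:light} would give
\[
 q_j\in N^3[q_i]\subseteq N[\{q_{i-4},\dots,q_{i+4}\}],
\]
which is impossible because $Q$ is induced.

Now suppose neither index is deep. In a model of $S\cup Q$, the positions of $q_i$ and $q_j$ differ by more than $3$, by~\eqref{eq:path}. So $X_i=S_i\cup\{q_i\}$ and $X_j=S_j\cup\{q_j\}$ are separated. Since $N[W_i^+]\subseteq N[X_i]$, the sets $W_i^+$ and $X_j$ are separated. Since $N[W_j^+]\subseteq N[X_j]$, the claim follows.

Assign to each $u\in W\cup B$ an index $\pi(u)$ with $u\in W^+_{\pi(u)}$, taking $\pi(q_0)=0$. By the claim, $\pi$ changes by at most $5$ along an edge. The graph $H[W\cup B]$ contains $Q$, so its distances satisfy $\dist(u,v)\le|\pi(u)-\pi(v)|+2$. Let $u,v$ be equally far from $q_0$, with $\pi(u)\le\pi(v)$. A shortest $q_0$--$v$ path contains a vertex $v'$ with $|\pi(v')-\pi(u)|\le2$. Then $\dist(u,v')\le4$, and
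\[
 \dist(v',v)=\dist(q_0,u)-\dist(q_0,v')\le4 .
\]
Hence $\dist(u,v)\le8$, and $W\cup B$ is narrow.

\emph{Enumeration.} We describe $(W,B)$ by a bounded number of vertices. First, $|B|\le M$. At most $9M+8$ indices are not deep. For each of them $\alpha(S_i)<m$, so by Lemma~\ref{lem:compress} the set $W_i$ equals $N[q_i]\cap\cl(X)$ for some $X$ of bounded size.

The deep indices form at most $M+1$ maximal runs. For a run $i,\dots,j$, let $U=N[\{q_i,\dots,q_j\}]$. Let $T$ consist of the first two and last two of $q_i,\dots,q_j$, or all of them if there are fewer than four. A vertex of $U\setminus N[T]$ lies in $N[q_k]$ for some $k$ with $i+2\le k\le j-2$. All its neighbors are in $U$ by Lemma~\ref{lem:light}. Thus $U$ is the union of $N[T]$ and some components of $H-N[T]$. Since $H[U]$ is connected, each of these components meets $N^2[T]$. Their number is therefore at most $\alpha(N^2[T])$, which is bounded. So $U$ is described by $T$ and one vertex from each of these components.

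We enumerate all descriptions of this form and keep the pairs for which $W$ is nonempty and $W\cup B$ is narrow.
\end{proof}

\section{Algorithm and approximation analysis}\label{sec:algorithm}

\subsection{Rounding one vector}

The choice of $c$ is limited only by the existence of two auxiliary functions. In the analysis, $g(x_v)$ is the probability of keeping $v$ in its piece. The value $\Gamma(x_v)$ bounds the expected number of pieces adjacent to a deleted vertex $v$.

\begin{definition}\label{def:profile}
A \emph{profile} for $G$ and $c$ is a pair of piecewise linear functions $g:[0,1/c)\to(0,1]$ and $\Gamma:[0,1/c)\to(0,\infty)$, with rational coefficients, such that:
\begin{enumerate}[label=(\roman*)]
\item $g=1$ on $[0,\delta]$;
\item for every admissible $x$, every vertex $v$ of a residual graph, and every independent $I\subseteq N(v)$ in that graph, $\sum_{u\in I}g(x_u)\le\Gamma(x_v)$;
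\item for every $\xi\in[0,1/c)$, with $r=1-c\xi$, we have $(1-\xi)(g(\xi)-r)\ge\xi\,r\,\Gamma(\xi)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:profile}
For $c=54/25$, one explicit pair $(g,\Gamma)$ is a profile for all graphs. For every rational $c\in(2,3]$, the pair $g\equiv1$, $\Gamma\equiv2$ is a profile for all claw-free graphs.
\end{proposition}

The proof is a short calculation, given in Appendix~\ref{app:profile}. Fix such a profile. For a vector $x$, write $\mu(U)=\sum_{v\in U}w(v)x_v$. On a residual graph $H$, abbreviate $r_v=1-cx_v>0$, $g_v=g(x_v)$ and $\Gamma_v=\Gamma(x_v)$. Define an affine function of $y\in\mathbb R^V$ by
\[
 \Lambda_H(y)=\sum_{v\in V(H)}w(v)\Big[(1-y_v)(g_v-r_v)-y_v\,r_v\Gamma_v\Big].
\]
Its coefficients depend on $x$. Condition (iii) gives $g_v\ge r_v$ and
\begin{equation}\label{eq:atx}
 \Lambda_H(x)\ge0 .
\end{equation}

Each region $(W,B)$ of $H$ yields a \emph{candidate} $(Y,U)$ as follows. Apply Lemma~\ref{lem:narrow} to $W\cup B$, with weights $w$ on $W$ and zero elsewhere. Let $Y$ be the part of the output inside $W$, and let $U=N[W]$. Then $Y$ is unit, $N[Y]\subseteq U$, and $U\ne\varnothing$.

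\begin{algorithm}[H]
\caption{$\Round(x)$}
\begin{algorithmic}[1]
\Require A rational vector $x\in\mathbb Q^V$
\Ensure A feasible set, or an inequality valid for $\PP$ and violated by $x$
\If{$x$ is not admissible}
  \State \Return a violated inequality among $0\le x_v\le1$ and \eqref{eq:star}--\eqref{eq:small}
\EndIf
\State $A\gets\{v:x_v\ge1/c\}$; $H\gets G-A$
\While{$V(H)\ne\varnothing$}
  \State Compute the regions of $H$ and their candidates
  \If{some candidate $(Y,U)$ has $w(U\setminus Y)\le(c+4\eps)\mu(U)$}
    \State $A\gets A\cup(U\setminus Y)$; $H\gets H-U$
  \Else
    \State \Return the inequality $\Lambda_H(y)<0$
  \EndIf
\EndWhile
\State \Return $A$
\end{algorithmic}
\end{algorithm}

\subsection{Feasibility and cost}

\begin{lemma}\label{lem:success}
$\Round(x)$ runs in polynomial time. If it returns a set $A$, then $A$ is feasible and $w(A)\le(c+4\eps)\mu(V)$.
\end{lemma}
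\begin{proof}
The graph $H$ is always residual, so each iteration takes polynomial time by Lemma~\ref{lem:narrow} and Theorem~\ref{thm:regions}. Each completed iteration removes a vertex. The coefficients of $\Lambda_H$ have encoding length polynomial in that of $w$ and $x$.

When $(Y,U)$ is accepted, $Y$ is separated from every vertex left in $H$. Hence $V\setminus A$ is a union of pairwise separated unit sets. The initial set $A$ and the accepted sets $U$ partition $V$. Within each part, the deleted weight is at most $c+4\eps$ times the $\mu$-value of that part.
\end{proof}

\subsection{Separation when no candidate is accepted}

\begin{theorem}[Separation]\label{thm:cut}
Let $H$ be a nonempty residual graph in which no candidate is accepted. Then $\Lambda_H(y)<0$ for all $y\in\PP$.
\end{theorem}
\begin{proof}
Let $S$ be a piece. Take a region for $S$ from Theorem~\ref{thm:regions}, with candidate $(Y,U)$. Then $U=N[S]$ and $w(Y)\ge w(S)-\eps\mu(U)$. The candidate is rejected, so
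\[
 w(U)-w(S)+\eps\mu(U)\ \ge\ w(U\setminus Y)\ >\ (c+4\eps)\mu(U).
\]
Rearranging and using $\mu(S)\le\mu(U)$, we find that every piece satisfies
\begin{equation}\label{eq:stuck}
 \sum_{v\in S}w(v)(1+3\eps x_v)<\sum_{v\in N[S]}w(v)r_v .
\end{equation}

It suffices to treat the incidence vector $y$ of a feasible set $D$. Let $R=V(H)\setminus D$. If $R=\varnothing$, every term of $\Lambda_H(y)$ is negative. Otherwise draw $C\subseteq R$ as in Lemma~\ref{lem:pieces}, and independently draw $\tau$ uniformly from $(0,1]$. For each component $K$ of $H[R\setminus C]$, put
\[
 S_K=\{u\in K:g_u\ge\tau\}.
\]
By (i), $S_K$ contains all light vertices of $K$, so it is a piece or empty. A vertex $v\in R$ belongs to some $S_K$ with probability at least $(1-\eps x_v)g_v>0$.

Let $n_v$ count the components $K$ with $v\in N[S_K]$. If $v\in R\setminus C$, only its own component can count. If $v\in C$, then $n_v\le2$, because $H[R]$ is claw-free. Hence
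\[
 \mathbb E[n_v]\le1+\eps x_v\qquad(v\in R).
\]
Now let $v\in V(H)\setminus R$ and condition on $C$. In every component $K$ that meets $N(v)$, choose a neighbor $u_K$ of $v$ with the largest $g$-value. Then $v\in N[S_K]$ exactly when $\tau\le g_{u_K}$. The vertices $u_K$ form an independent set, so (ii) gives
\[
 \mathbb E[n_v]\le\Gamma_v\qquad(v\in V(H)\setminus R).
\]

Sum~\eqref{eq:stuck} over the nonempty sets $S_K$ and take expectations. With positive probability there is such a set, so the inequality stays strict:
\[
 \sum_{v\in R}w(v)\Big[g_v(1-\eps x_v)(1+3\eps x_v)-r_v(1+\eps x_v)\Big]
 <\sum_{v\in V(H)\setminus R}w(v)r_v\Gamma_v .
\]
Since $\eps x_v\le1/3$, we have $(1-\eps x_v)(1+3\eps x_v)\ge1+\eps x_v$. Each bracket is therefore at least $(1+\eps x_v)(g_v-r_v)\ge g_v-r_v$. This proves $\Lambda_H(y)<0$.
\end{proof}

By Lemma~\ref{lem:valid}, Theorem~\ref{thm:cut} and~\eqref{eq:atx}, every inequality returned by $\Round(x)$ strictly separates $x$ from $\PP$.

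\subsection{Finding a vector that rounds}

We use the ellipsoid method in the following form~\cite[Section~6.4]{gls}. Suppose a rational polytope in $\mathbb R^n$ can be described by inequalities of encoding length at most $L$ and is given by a separation oracle. Then one can find a point in it, or decide that it is empty, in oracle-polynomial time in $n$ and $L$.

\begin{theorem}[Approximation guarantee]\label{thm:guarantee}
Fix $c$, $\eps$ and $(g,\Gamma)$. On graphs for which $(g,\Gamma)$ is a profile, a feasible set of weight at most $(c+4\eps)\OPT(G,w)$ can be found in deterministic polynomial time.
\end{theorem}
\begin{proof}
For an integer $\gamma\in[0,w(V)]$, let $\PP_\gamma=\{y\in\PP:\sum_vw(v)y_v\le\gamma\}$. Since $\PP$ has $0/1$ vertices, $\PP_\gamma$ can be described by inequalities of polynomial encoding length. Run the ellipsoid method on $\PP_\gamma$. Answer a query $x$ with the weight inequality if $\mu(V)>\gamma$. Otherwise call $\Round(x)$. If it returns an inequality, use that as the answer. If it returns a set, stop with this set, which is feasible and has weight at most $(c+4\eps)\gamma$ by Lemma~\ref{lem:success}.

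All answers given are valid separations. If the method outputs a point of $\PP_\gamma$, we apply $\Round$ to it and obtain a set, because that point cannot be separated from $\PP$. So in polynomial time we either find a feasible set of weight at most $(c+4\eps)\gamma$ or learn that $\gamma<\OPT(G,w)$.

The first outcome occurs for $\gamma=w(V)$. Binary search finds a value $\gamma$ with the first outcome such that either $\gamma=0$ or $\gamma-1$ has the second outcome. The optimum is an integer, so $\gamma\le\OPT(G,w)$.
\end{proof}

We now combine Theorem~\ref{thm:guarantee} with Proposition~\ref{prop:profile}. The choice $c=54/25$ and $\eps=1/600$ gives $c+4\eps=13/6$ and proves Theorem~\ref{thm:main}. For rational $\eta\in(0,1]$, the choice $c=2+\eta/2$ and $\eps=\eta/8$ gives the algorithm of Theorem~\ref{thm:clawfree}. Its lower bound is proved in Appendix~\ref{app:hard}.

\appendix
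\section{Construction of the profiles}\label{app:profile}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
For a claw-free graph and the pair $g\equiv1$, $\Gamma\equiv2$, conditions (i) and (ii) are immediate. Condition (iii) reads $(1-\xi)c\xi\ge2\xi(1-c\xi)$, which holds because $c>2$.

For general graphs let $c=2.16$. All decimals below are exact. In terms of $r=1-c\xi\in(0,1]$, define
\[
 g=\min\{1,\ 1.6(r+0.16)\},\qquad
 \Gamma=\max\big\{\min\{3,\ 1.6(2.32-r)\},\ 1.6(2.32-2r)\big\}.
\]
Condition (i) holds because $g=1$ for $r\ge0.465$, and $1-c\delta=0.9968$.

For (ii), put $k=|I|$ and recall that $k<m$. If $k\le2$, the sum is at most $2\le\Gamma$. If $k\ge3$, substituting $x_u=(1-r_u)/c$ into~\eqref{eq:star} gives $\sum_{u\in I}r_u\le2-(k-2)(r_v+0.16)$. Therefore
\[
 \sum_{u\in I}g(x_u)\le\min\big\{k,\ 1.6\,(2.32-(k-2)r_v)\big\}.
\]
For $k=3$ the right side is the first term in the definition of $\Gamma(x_v)$. For $k\ge4$ it is at most the second term.

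After multiplication by $c$, condition (iii) becomes
\begin{equation}\label{eq:profile}
 (1.16+r)(g-r)\ge r(1-r)\Gamma .
\end{equation}
Suppose first that $g=1$. Since $\Gamma\le1.6(2.32-r)$, it suffices that
\[
 1.6r^2-2.712r+1.16\ge0 .
\]
Otherwise the left side of~\eqref{eq:profile} equals $0.6r^2+0.952r+0.29696$. If $\Gamma\le3$, it suffices that
\[
 3.6r^2-2.048r+0.29696\ge0 .
\]
If $\Gamma>3$, then $\Gamma=3.712-3.2r$ and $r<1/4$. The difference of the two sides of~\eqref{eq:profile} is then $-3.2r^3+7.512r^2-2.76r+0.29696$. As $3.2r^3\le0.8r^2$, it suffices that
\[
 6.712r^2-2.76r+0.29696\ge0 .
\]
The three quadratics have discriminants $-0.069056$, $-0.08192$ and $-0.35518208$, so all three are positive.
\end{proof}

\section{Hardness on claw-free graphs}\label{app:hard}

Suppose there is a $\rho$-approximation on claw-free graphs with unit weights, where $\rho<2$. Fix an integer $k\ge2$ with $\rho'=\rho k/(k-1)<2$. Let $F$ be an instance of Vertex Cover, with optimum $\vc(F)$. Remove a maximal family of $t$ vertex-disjoint triangles, leaving a triangle-free graph $F'$. Then $\vc(F)\ge2t+\vc(F')$.

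Let $G$ be the complement of the disjoint union of $k$ copies of $F'$. It has no independent set of size three, so it is claw-free. Deleting a vertex cover from every copy leaves a clique. Hence the optimum in $G$ is at most $k\vc(F')$.

Conversely, two surviving edges of $F'$ in different copies give a hole of length four in $G$. A feasible set therefore contains a vertex cover of at least $k-1$ copies. The assumed algorithm thus yields a vertex cover of $F'$ of size at most $\rho'\vc(F')$. Adding the triangles gives a vertex cover of $F$ of size at most
\[
 3t+\rho'\vc(F')\le\max\{3/2,\rho'\}\,\vc(F).
\]
This factor is below $2$, which completes the proof of Theorem~\ref{thm:clawfree}.\qed

\end{document}
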